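# The Galois structure of S-units without auxiliary free summands

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a large set $S$, Riveros and Weiss built a module stably isomorphic to $E\oplus\mathbb ZG^n$, where $E$ is the group of $S$-units and $n$ in general grows linearly with $|S|$. We build a model with $n=0$, for every finite $G$-stable $S$ containing the archimedean primes. We determine the projective part of $E$ exactly and split it off. We give a numerical criterion for the model to be isomorphic to $E$, and show that some criterion is needed: the Gruenberg–Weiss invariants do not determine $E$ up to isomorphism, even for abelian extensions of $\mathbb Q$.

## 1. Introduction

Let $K/k$ be a finite Galois extension of number fields with group $G\ne1$, and put $\Lambda=\mathbb ZG$. Let $S$ be a finite $G$-stable set of primes of $K$ containing the archimedean ones. Write $E$ for the $S$-units, $\mu$ for the roots of unity, $m=|\mu|$, and $\Delta S=\ker(\mathbb ZS\to\mathbb Z)$. The set $S$ is *large* if it contains the ramified primes and the $S$-class group $\mathrm{Cl}_S$ is trivial.

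Modules are finitely generated left modules, written additively, unless the context says otherwise. Hom and Ext are over $\Lambda$. We write $Y\approx Z$ for stable isomorphism: $Y\oplus\Lambda^j\cong Z\oplus\Lambda^j$ for some $j$.

### 1.1 Previous results

For large $S$, Gruenberg and Weiss [GW2, Theorem B] proved that the stable isomorphism class of $E$ is determined by the $G$-set $S$, the module $\mu$, the Chinburg class $\Omega_m$, and a character $\varepsilon$ of $H^2(G,\operatorname{Hom}_{\mathbb Z}(\Delta S,\mu))$.

Riveros and Weiss [RW] constructed from these data a module stably isomorphic to $E\oplus\Lambda^n$. Their main theorem has $n=(|G|-2)(|S|-1)+w$, where $w$ is the rank of a chosen envelope of $\mu$. Their Corollary 4.1 lowers this to
$$n=(d(G)-1)(|S|-1)+w,$$
where $d(G)$ is the minimal number of generators of $G$. To my knowledge this is the best general construction. Their Remark 4.2 poses the problem of systematically excising as many free summands as possible.

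The later work closest to ours is mainly $p$-adic.

* If $p\nmid m$, the Ritter–Weiss sequence exhibits $\mathbb Z_p\otimes E$ as a second syzygy. Kataoka and Ozaki [KO] use this to realize prescribed lattices over $p$-groups, up to free summands.
* Lower bounds for the projective part of unit groups are given in [BLM, KL].
* Hajir, Maire and Ramakrishna [HMR] relate free summands of units modulo $p$-th powers in a $p$-class tower to the deficiency of its group. They obtain an equality when $\zeta_p\notin k$, and two-sided bounds in general.

### 1.2 The data

For arbitrary $S$, Ritter and Weiss [RiW] construct an exact sequence
$$0\to E\to A_0\to B_0\to\nabla\to0,\tag{1}$$
with $A_0$ cohomologically trivial (c.t.) and $B_0$ projective. If $S$ contains the ramified primes, there is an exact sequence $0\to \mathrm{Cl}_S\to\nabla\to\Delta S\to0$. For large $S$ we take (1) to be Tate's sequence [T], with $\nabla=\Delta S$.

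Define $r\in\mathbb Z$ and $\Omega\in\mathrm{Cl}(\Lambda)$ by
$$[A_0]-[B_0]=\Omega-r[\Lambda]\quad\text{in }K_0(\Lambda).$$
Thus $\operatorname{rank}_{\mathbb Z}\nabla=|S|-1+r|G|$. For large $S$ we have $r=0$ and $\Omega=\Omega_m$, which is independent of $S$ [C].

Choose a surjection $\Lambda^b\to\nabla$, with kernel $L$. Lift it to $B_0$ and put $A=A_0\times_{B_0}\Lambda^b$. This gives an extension
$$\alpha:\quad 0\to E\to A\xrightarrow{f}L\to0.$$
The exact sequence $0\to A\to A_0\oplus\Lambda^b\to B_0\to0$ shows that $A$ is c.t. and
$$[A]=\Omega+(b-r)[\Lambda].\tag{2}$$

Let $j:\mu\to E$ be the inclusion, and let $\xi\in\operatorname{Ext}^2(\nabla,\mu)=\operatorname{Ext}^1(L,\mu)$. Since $\operatorname{Hom}_{\mathbb Z}(L,A)$ is c.t., we have $j_*\xi=\phi^*\alpha$ for some $\phi\in\operatorname{End}(L)$, unique in $\hat H^0(G,\operatorname{End}_{\mathbb Z}L)$. Put
$$\varepsilon(\xi)=\operatorname{trace}(\phi)/|G|\in\mathbb Q/\mathbb Z .$$
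For large $S$ this is the character of [GW2, RW], up to a sign convention that does not affect our modules. For other $S$ it is our definition.

Our constructions use only $\nabla,\mu,\varepsilon,\Omega$ and $r$. For large $S$ these are the data of [RW].

### 1.3 The construction

Identify the group $\mu$ with $\frac1m\mathbb Z/\mathbb Z$. Let $g_1,\dots,g_d$ generate $G$, with $g_i$ acting on $\mu$ as the integer $c_i$. For $a\ge d$ put
$$\rho=(\rho_0,\dots,\rho_a)=(m,\ g_1-c_1,\dots,g_d-c_d,\ 0,\dots,0),\qquad \omega=\omega_a=\Lambda^{a+1}/\Lambda\rho .$$

A map $h:\omega\to Y$ is a tuple $(y_i)\in Y^{a+1}$ with $\sum\rho_iy_i=0$. Given an extension $\xi:0\to\mu\to\tilde Y\to Y\to0$, lift each $y_i$ to $\tilde y_i\in\tilde Y$ and set
$$\langle h,\xi\rangle=\sum_i\rho_i\tilde y_i\in\mu\subset\mathbb Q/\mathbb Z .$$
This is independent of the lifts, because each $\rho_i$ kills $\mu$.

Call $\Phi:\omega_a\to L$ **admissible** if $\langle\Phi,\cdot\rangle=\varepsilon$ and $C=\operatorname{coker}\Phi$ is finite of order prime to $m|G|$. Since $L\subset\Lambda^b$, such a $\Phi$ is an $(a+1)\times b$ matrix over $\Lambda$. Its kernel is
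$$N=\{x\in\Lambda^{a+1}:x\Phi=0\}/\Lambda\rho .$$
We may always enlarge $b$, and we do so when needed to ensure $a\geq d$ below.

### 1.4 New results

**Theorem A ($n=0$, arbitrary $S$).** *Take $a=b-r$.*

1. *Admissible maps $\Phi$ exist. They are obtained by the linear algebra of §4.1.*
2. *For each admissible $\Phi$, there are submodules $M\subseteq N$ of finite index prime to $m|G|$ with $[N/M]=[C]-\Omega$ in $\mathrm{Cl}(\Lambda)$. At least one of them is isomorphic to $E$.*
3. *Every such $M$ satisfies $M\approx E$. In fact $M\oplus\Lambda^2\cong E\oplus\Lambda^2$.*

This includes the ordinary unit group. For large $S$ with $s$ orbits one can take $a=b=s+d-1$.

The passage from $N$ to $M$ replaces the choice in [RW] of an envelope of class $\Omega_m$. If $[C]=\Omega$, take $M=N$. In general one runs through submodules of increasing index, and part 2 says that this terminates.

Next let $V$ be a simple module of characteristic $p$. Write $\dim$, $\hom$ and $\operatorname{ext}$ for the $\mathbb F_p$-dimensions of a space, of Hom, and of $\operatorname{Ext}^1$. Let $\beta_V$ be the Yoneda pairing
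$$\operatorname{Ext}^1(\nabla,V)\times\operatorname{Ext}^1(V,\mu)\to\operatorname{Ext}^2(\nabla,\mu)\xrightarrow{\varepsilon}\mathbb Q/\mathbb Z .$$
Define
$$\delta(V)=\hom(\nabla,V)-\operatorname{ext}(\nabla,V)-r\dim V+\hom(V,\mu)-\operatorname{ext}(V,\mu)+\operatorname{rank}\beta_V .$$
Put $\tau=\min_V\lfloor\delta(V)/\dim V\rfloor$, the minimum being over simple $V$ of characteristic dividing $m|G|$.

**Theorem B (optimal excision).**

1. *The projective cover of $V$ occurs as a direct summand of $\mathbb Z_p\otimes E$ with multiplicity exactly $\delta(V)/\dim\operatorname{End}(V)$.*
2. *For $a=b-r-t$, an admissible map exists if and only if $t\le\tau$.*
3. *The largest rank of a projective direct summand of $E$ is $\tau$. Suppose $\tau\ge1$ and $\Phi$ is admissible for $t=\tau$. Then $N$ has no nonzero projective summand, and*
$$E\approx N\oplus I\oplus\Lambda^{\tau-1}$$
*for any rank one projective $I$ with $[I]-[\Lambda]=\Omega-[C]$.*

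For $p\nmid m$, part 1 is a routine count in a minimal resolution. Its content is the contribution of $\mu$ and $\varepsilon$.

**Theorem C (isomorphism).** *Suppose that*

* *(i) $\delta(V)>0$ for every simple $V$ of characteristic dividing $|G|$, and*
* *(ii) no irreducible symplectic character has multiplicity exactly $2$ in $\mathbb C\otimes\Delta S$.*

*Then $\approx$ can be replaced by $\cong$ in Theorems A and B. Both conditions hold if $\tau\ge2$. If $S$ is large and $G$ has a presentation with $e$ relators, then*
$$\tau\ \ge\ \sum_{v\in S/G}\bigl(1-d(G_v)\bigr)-e-1,$$
*where $G_v$ is a decomposition group.*

**Theorem D (condition (i) cannot be dropped).** *For every odd prime $p$ there are an elementary abelian $p$-extension $K/\mathbb Q$ and $(p-1)/2$ large sets of primes of $K$ with the following properties. They are isomorphic as $G$-sets and have the same $\mu$, $\varepsilon$ and $\Omega_m$, but their $S$-unit groups are pairwise non-isomorphic $G$-modules.*

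Thus no construction from these data alone can always produce $E$ up to isomorphism.

**Example.** Let $K/k=\mathbb Q(i)/\mathbb Q$, $G=\langle g\rangle$ and $S=\{\infty,(1+i)\}$. Then $\nabla=\mathbb Z$. Take $a=b=1$, so that $L=\mathbb Z(g-1)$ and $\rho=(4,g+1)$. An admissible tuple must be $(0,c(g-1))$ with $c$ odd. This gives $N\cong\Lambda/4(g-1)\Lambda$, which is indeed $E=\Lambda\cdot(1+i)$.

**Sources of the ideas.** Envelopes, and kernels of maps representing $\varepsilon$, come from [GW1, GW2, RW]. For envelopes of rank $d(G)$ and trivial class, [RW] refers to Riveros's thesis [R]. Our $\omega$ is an Auslander transpose, and Lemma 2 is an instance of the standard duality for transposes [AB]. Theorem C rests on Jacobinski's cancellation theorem. Theorem D combines an analogue of Metzler's bias invariant [M] with a class group count familiar from Fröhlich's central class field theory [F].

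## 2. Preliminaries

A lattice is a $\mathbb Z$-torsion-free module. Write $\bar Y=Y/\text{torsion}$, $Y_p=\mathbb Z_p\otimes Y$ and $Y^*=\operatorname{Hom}_{\mathbb Z}(Y,\mathbb Q/\mathbb Z)$. Let $\mathcal P(Y,Z)$ be the group of maps factoring through a projective, and put $[Y,Z]=\operatorname{Hom}(Y,Z)/\mathcal P(Y,Z)$. Maps in $\mathcal P(Y,Z)$ kill torsion.

Let $\Pi$ be the set of primes dividing $m|G|$. A subscript $\Pi$ means that all other primes are inverted. We use the following standard facts.

* **(F1)** A module is c.t. if and only if it has projective dimension at most $1$, and a c.t. lattice is projective [Se, Ch. IX]. So c.t. modules have classes in $K_0(\Lambda)$, additive in exact sequences. Finite modules of order prime to $|G|$ are c.t.
* **(F2)** If $Y$ is a lattice and $Z$ is c.t., then $\operatorname{Hom}_{\mathbb Z}(Y,Z)$ is c.t., so $\operatorname{Ext}^1(Y,Z)=0$ [Se, Ch. IX].
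* **(F3)** Projective $\Lambda$-modules become free over $\Lambda_\Pi$ and over each $\Lambda_p$ (Swan). Each element of $\mathrm{Cl}(\Lambda)$ is $[I]-[\Lambda]$ for a projective $I$ of rank one [CR, §§32, 49].
* **(F4)** The endomorphism ring of a $\Lambda_\Pi$-module is semilocal. Hence, if $xy+z=1$ in this ring, some $x+zc$ is a unit (Bass). Consequently $\Lambda_\Pi$-modules cancel from direct sums (Evans). See [L, §20].

**Lemma 1.** *An exact sequence $0\to P\to Y\to Z\to0$ splits if $P$ is projective and $Y\to Z$ is bijective on torsion.*

*Proof.* The sequence $0\to P\to\bar Y\to\bar Z\to0$ is exact, and it splits by (F2). Compose a retraction $\bar Y\to P$ with $Y\to\bar Y$. ∎

## 3. The envelope and the character

The map $x\mapsto x\rho$ is injective, so $\omega_a$ is c.t. and $[\omega_a]=a[\Lambda]$.

Put $\mathfrak a=\sum\rho_i\Lambda$. Modulo $\mathfrak a$, every element of $G$ is congruent to an integer. Hence $\mathfrak a$ is the kernel of the action $\Lambda\to\mathbb Z/m$ on $\mu$. Evaluation at $1$ identifies the dual of the right module $\Lambda/\mathfrak a$ with $\mu$.

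Let $\operatorname{cf}(x)$ be the coefficient of $1$ in $x\in\mathbb QG$. The torsion of $\omega$ is
$$\{x\rho: x\in\mathbb QG,\ x\mathfrak a\subseteq\Lambda\}/\Lambda\rho .$$
The pairing $\operatorname{cf}(xy)$ identifies $\mathbb QG/\Lambda$ with $\Lambda^*$, and hence this torsion with $(\Lambda/\mathfrak a)^*$. We may therefore identify the torsion of $\omega$ with $\mu$ by $x\rho\mapsto-\operatorname{cf}(x)$. Let $\eta$ denote the extension $0\to\mu\to\omega\to\bar\omega\to0$.

**Lemma 2.** *For every module $Y$, the pairing of §1.3 induces a perfect pairing of finite groups*
$$[\omega,Y]\times\operatorname{Ext}^1(Y,\mu)\to\mathbb Q/\mathbb Z.$$
*It satisfies $\langle\phi h,\xi\rangle=\langle h,\phi^*\xi\rangle$.*

*Proof.* The last formula is immediate from the definition.

Take a free resolution $F_\bullet$ of the right module $\Lambda/\mathfrak a$ with $F_0=\Lambda$, $F_1=\Lambda^{a+1}$ and first differential $(x_i)\mapsto\sum\rho_ix_i$. The kernel of this differential is $\operatorname{Hom}(\omega,\Lambda)$. So in $F_\bullet\otimes_\Lambda Y$ the $1$-cycles are $\operatorname{Hom}(\omega,Y)$ and the $1$-boundaries are $\mathcal P(\omega,Y)$.

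Now $F_\bullet^*$ is an injective resolution of $\mu$, and $\operatorname{Hom}(Y,F_\bullet^*)=(F_\bullet\otimes_\Lambda Y)^*$. Hence the finite group $\operatorname{Ext}^1(Y,\mu)$ is $[\omega,Y]^*$.

Up to a universal sign, the cocycle of an extension $\tilde Y$ is obtained by extending $\mu\subset\mathbb Q/\mathbb Z$ to a character of $\tilde Y=F_0\otimes_\Lambda\tilde Y$ and composing with the differential. On cycles this is our formula. ∎

**Lemma 3.** *There is a map $s:\omega\to A$ that is the identity on $\mu$. The composites $fs$, for all such $s$, are exactly the maps $h:\omega\to L$ with $\langle h,\cdot\rangle=\varepsilon$.*

*Proof.* Such an $s$ exists because $\operatorname{Ext}^1(\bar\omega,A)=0$. The map $h=fs$ induces $\bar h:\bar\omega\to L$, and $j_*\eta=\bar h^*\alpha$.

Let $\xi\in\operatorname{Ext}^1(L,\mu)$. Since $\operatorname{Ext}^1(L,\omega)=0$, we have $\xi=\gamma^*\eta$ for some $\gamma:L\to\bar\omega$. Then $j_*\xi=(\bar h\gamma)^*\alpha$, so
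$$\varepsilon(\xi)=\operatorname{trace}(\bar h\gamma)/|G|=\operatorname{trace}(\gamma\bar h)/|G| .$$
Lift $\gamma\bar h$ to an endomorphism $\Psi$ of $\Lambda^{a+1}$. Then $\Psi(\rho)=x\rho$ for some $x\in\mathbb QG$. By definition, $\langle h,\xi\rangle=\langle\gamma h,\eta\rangle$ is the image of $\Psi(\rho)$ in $\mu\subset\omega$, namely $-\operatorname{cf}(x)$.

The trace of $\Psi$ is divisible by $|G|$. Computing it on $\mathbb QG\rho$ and on the quotient gives
$$\operatorname{trace}\Psi=|G|\operatorname{cf}(x)+\operatorname{trace}(\gamma\bar h).$$
Hence $\varepsilon(\xi)=-\operatorname{cf}(x)=\langle h,\xi\rangle$ in $\mathbb Q/\mathbb Z$.

Conversely, suppose $\langle h',\cdot\rangle=\varepsilon$. By Lemma 2, $h'-fs\in\mathcal P(\omega,L)$. As $f$ is onto, this map lifts to some $s'\in\mathcal P(\omega,A)$, which kills $\mu$. Then $h'=f(s+s')$. ∎

The same proof applies to $A_0$ and $\ker(B_0\to\nabla)$. By naturality of the pairing, $\varepsilon$ therefore does not depend on the choice of $\Lambda^b\to\nabla$.

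From now on put $t=b-r-a$. By (2), $[A]-[\omega]=\Omega+t[\Lambda]$.

Given $s$ as in Lemma 3, choose a surjection $\pi:F\to A$ with $F$ free. The kernel $P$ of $(s,\pi):\omega\oplus F\to A$ is a c.t. lattice, hence projective. By Lemma 1 the surjection $(s,\pi)$ splits, so
$$\omega\oplus F\cong A\oplus P,\qquad [F]-[P]=\Omega+t[\Lambda].\tag{3}$$

**Lemma 4.** *If $\Phi$ is admissible, then $N\oplus Q\cong E\oplus P$ for projectives $P,Q$ with*
$$[Q]-[P]=\Omega-[C]+t[\Lambda].$$

*Proof.* Write $\Phi=fs$ by Lemma 3, and let $Z\subseteq\omega\oplus F$ be the preimage of $E$ under $(s,\pi)$. The splitting in (3) gives $Z\cong E\oplus P$.

The projection $Z\to F$ has kernel $N$. Its image is the kernel $Q$ of the surjection $F\to A\to L\to C$. By (F1), $Q$ is projective of class $[F]-[C]$. Thus $Z\cong N\oplus Q$, and the formula follows from (3). ∎

## 4. Admissible maps and projective summands

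### 4.1 How to find $\Phi$

Let $J\subset\Lambda$ be the intersection of the annihilators of the simple modules of characteristic in $\Pi$. Then $\Lambda/J$ is a finite semisimple ring. A subscript $J$ denotes reduction modulo $J$. By Nakayama's lemma, a map has finite cokernel of order prime to $m|G|$ if and only if its reduction is onto.

**Step 1.** Find $h:\omega\to L$ with $\langle h,\cdot\rangle=\varepsilon$. This is a system of linear equations and congruences over $\mathbb Z$. By Lemma 2 it is solvable, and its solutions form the coset $h+\mathcal P(\omega,L)$.

**Step 2.** Let $\sigma:\omega\to\Lambda^l$ have as its components a $\mathbb Z$-basis of $\operatorname{Hom}(\omega,\Lambda)$. Put $U=\ker\sigma_J$, and choose complements
$$\omega_J=U\oplus U',\qquad L_J=h_J(U)\oplus L'.$$

For any $Y$, the group $\mathcal P(\omega,Y)$ consists of the maps $z\sigma$ with $z:\Lambda^l\to Y$. Since $\Lambda/J$ is semisimple and $\Lambda^l$ is free,

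> $(*)$ the reductions of the maps in $\mathcal P(\omega,Y)$ are exactly the maps $\omega_J\to Y_J$ that vanish on $U$.

**Step 3.** Choose a surjection $\theta:U'\to L'$. Using $(*)$, find $z$ such that $\Phi=h+z\sigma$ reduces to $h_J$ on $U$ and to $\theta$ on $U'$.

The resulting $\Phi$ is admissible. Conversely, the reduction of any admissible map agrees with $h_J$ on $U$, so it induces a surjection $\omega_J/U\to L_J/h_J(U)$. Hence an admissible map exists if and only if Step 3 is possible, that is, if and only if
$$\hom(U',V)\ge\hom(L',V)\quad\text{for all simple }\Lambda/J\text{-modules }V.\tag{4}$$

### 4.2 Proof of Theorem B(1), B(2) and Theorem A(1)

For a simple module $V$ of any characteristic $p$, put $\nu_V(Y)=\dim\mathcal P(Y,V)$. This is additive in direct sums, and equals $l\dim V$ on a projective of rank $l$.

The space $\mathcal P(Y,V)$ is the image of $\operatorname{Hom}(Y,\Lambda)\otimes_\Lambda V$ in $\operatorname{Hom}(Y,V)$, so it is unchanged by $p$-adic completion. A nonzero map to $V$ that factors through a projective lifts to a surjection onto the projective cover $P_V$. So a $\Lambda_p$-module without projective summands contributes nothing to $\nu_V$. Therefore
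$$\nu_V(Y)=(\text{multiplicity of }P_V\text{ in }Y_p)\cdot\dim\operatorname{End}(V).$$
We must show that $\nu_V(E)=\delta(V)$.

Since $\operatorname{Ext}^1(L,\Lambda)=0$, the restriction $\mathcal P(A,V)\to\mathcal P(E,V)$ is onto. Its kernel is isomorphic to
$$W=\{\phi\in\operatorname{Hom}(L,V):\phi f\in\mathcal P(A,V)\}.$$
With (3) this gives
$$\nu_V(E)=\nu_V(\omega)+t\dim V-\dim W.\tag{5}$$
Write $h=fs$. Since $(s,\pi)$ is a split surjection, $\phi\in W$ if and only if $\phi h\in\mathcal P(\omega,V)$.

*Computing $\dim W$.* By Lemma 2, $\phi\in W$ if and only if $\varepsilon(\phi^*y)=0$ for all $y\in\operatorname{Ext}^1(V,\mu)$. Consider the exact sequence
$$0\to\operatorname{Hom}(\nabla,V)\to V^b\to\operatorname{Hom}(L,V)\to\operatorname{Ext}^1(\nabla,V)\to0 .$$
Up to sign, $\phi^*y$ is the Yoneda product of $y$ with the image of $\phi$ in $\operatorname{Ext}^1(\nabla,V)$. Hence
$$\dim W=b\dim V-\hom(\nabla,V)+\operatorname{ext}(\nabla,V)-\operatorname{rank}\beta_V .$$

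*Computing $\nu_V(\omega)$.* There is an exact sequence
$$0\to\operatorname{Hom}(\omega,V)\to V^{a+1}\to V\to V/\mathfrak aV\to0,$$
and $(V/\mathfrak aV)^*\cong\operatorname{Hom}(V,\mu)$. Lemma 2 then gives
$$\nu_V(\omega)=a\dim V+\hom(V,\mu)-\operatorname{ext}(V,\mu).\tag{6}$$

Substituting both formulas in (5) and using $a+t-b=-r$ gives $\nu_V(E)=\delta(V)$. This proves B(1).

Now let $p\in\Pi$. By $(*)$ we have $\mathcal P(\omega,V)\cong\operatorname{Hom}(U',V)$ and $W\cong\operatorname{Hom}(L',V)$. So (5) reads
$$\hom(U',V)-\hom(L',V)=\delta(V)-t\dim V .$$
With (4), this proves B(2). Since $\delta(V)=\nu_V(E)\ge0$, we have $\tau\ge0$, and A(1) follows. ∎

## 5. Comparison with $E$

### Proof of Theorem A(2)

Here $t=0$. By (3), (F3) and (F4), there is an isomorphism $s_0:\omega_\Pi\to A_\Pi$. It acts on $\mu$ as a unit of $\mathbb Z/m$. After multiplying by a suitable integer prime to $m|G|$, we may assume that $s_0$ is the identity on $\mu$ and maps $\omega$ into $A$.

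Put $\Phi_0=fs_0$. By Lemmas 2 and 3, $\Phi-\Phi_0\in\mathcal P(\omega,L)$. Both $\Phi$ and $\Phi_0$ are onto over $\Lambda_\Pi$, so there their difference lifts through either of them. We obtain $x,y\in\operatorname{End}(\omega_\Pi)$ with $\Phi=\Phi_0x$ and $\Phi_0=\Phi y$, products denoting composition.

Put $z=1-xy$, so that $\Phi_0z=0$. By (F4), some $u=x+zc$ is an automorphism, and $\Phi_0u=\Phi$.

Choose a positive integer $q\equiv1\pmod{m|G|}$ such that $\iota=q(s_0u)^{-1}$ maps $A$ into $\omega$. Then $\iota:A\to\omega$ is injective, its cokernel is finite of order prime to $m|G|$, and $\Phi\iota=qf$.

Put $M=\iota(E)\subseteq N$, so that $M\cong E$. The snake lemma gives
$$0\to N/M\to\omega/\iota A\to\Phi(\omega)/qL\to0 .$$
Hence $N/M$ is finite of order prime to $m|G|$, and
$$[N/M]=-\Omega-[L/qL]+[C].$$

It remains to show that $[L/qL]=0$. Multiplication by $|G|$ on $L$ factors through the free module $F'=\Lambda\otimes_{\mathbb Z}L$. So $q\cdot1_L=1+\lambda\kappa$ for some $\kappa:L\to F'$ and $\lambda:F'\to L$. The endomorphisms $(1+\lambda\kappa)\oplus1$ and $1\oplus(1+\kappa\lambda)$ of $L\oplus F'$ differ by elementary row and column operations. Thus $1+\kappa\lambda$ is an injective endomorphism of $F'$ with cokernel isomorphic to $L/qL$. This gives $[L/qL]=0$. ∎

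### Proof that $M\approx E$ in Theorem A(3)

Let $M$ be any submodule as in A(2). It contains $\mu$, the torsion of $N$, because its index is prime to $m$.

Choose a surjection $F'\to N$ with $F'$ free. The kernel $P'$ of $M\oplus F'\to N$ is isomorphic to $\ker(F'\to N/M)$. So it is projective of class $[F']-[N/M]$, and Lemma 1 gives $M\oplus F'\cong N\oplus P'$. By Lemma 4,
$$M\oplus F'\oplus Q\cong E\oplus P\oplus P' .$$
The classes of $F'\oplus Q$ and $P\oplus P'$ differ by $[N/M]+\Omega-[C]=0$. These two projectives are therefore stably isomorphic. Adding a projective complement gives $M\approx E$. ∎

That two free summands suffice is proved in §6.

### Proof of Theorem B(3)

A projective summand of $E$ of rank $l$ forces $\delta(V)\ge l\dim V$ for all $V$. Hence $l\le\tau$.

Conversely, take $\Phi$ admissible for $t=\tau$. Lemma 4, (F3) and (F4) give $E_\Pi\cong N_\Pi\oplus\Lambda_\Pi^\tau$. Clearing denominators gives a map $E\to\Lambda^\tau$ whose cokernel is finite of order prime to $|G|$. Its image is projective of rank $\tau$, so it splits off from $E$.

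If $\tau\ge1$, then $[Q]-[P]=[I\oplus\Lambda^{\tau-1}]$ in Lemma 4, which gives the stated stable isomorphism. Finally, $\nu_V(N)=\delta(V)-\tau\dim V$ is less than $\dim V$ for some $V$. So $N$ has no nonzero projective summand. ∎

## 6. Cancellation

We use Jacobinski's theorem in the following form [CR, §51]. Let $\Gamma$ be a $\mathbb Z$-order in a semisimple $\mathbb Q$-algebra, no simple factor of which is a totally definite quaternion algebra. Then every $\Gamma$-module stably isomorphic to $\Gamma$ is isomorphic to $\Gamma$.

**Lemma 5.** *Let $Y$ be a $\Lambda$-module, possibly with torsion. Suppose that $\Lambda$ is a direct summand of a power of $Y$, and that no irreducible symplectic character has multiplicity exactly $2$ in $\mathbb C\otimes Y$. Then $Z\approx Y$ implies $Z\cong Y$.*

*Proof.* The first hypothesis gives $Z\oplus Y^l\cong Y\oplus Y^l$ for some $l$. Put $\Gamma=\operatorname{End}(Y)$. The functor $\operatorname{Hom}(Y,-)$ is an equivalence from direct summands of powers of $Y$ to finitely generated projective right $\Gamma$-modules. So it suffices to show that a $\Gamma$-module stably isomorphic to $\Gamma$ is isomorphic to $\Gamma$.

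Isomorphism of projectives can be tested modulo a nilpotent ideal. We may therefore replace $\Gamma$ by its quotient $\Gamma'$ by the largest nilpotent ideal.

The torsion ideal $T$ of the semiprime ring $\Gamma'$ is a finite semiprime ring. Hence it is semisimple and has an identity, which is a central idempotent of $\Gamma'$. Thus $\Gamma'=T\times\Gamma''$, where $\Gamma''$ is an order in $\operatorname{End}_{\mathbb QG}(\mathbb Q\otimes Y)$. Cancellation holds over $T$.

A totally definite quaternion factor of $\mathbb Q\otimes\Gamma''$ would give a factor $\mathbb H$ of $\operatorname{End}_{\mathbb RG}(\mathbb R\otimes Y)$. That would give a symplectic character of multiplicity exactly $2$. So Jacobinski's theorem applies to $\Gamma''$. ∎

Symplectic characters have degree at least $2$, so Lemma 5 applies to $Y=E\oplus\Lambda^2$. This completes the proof of Theorem A.

### Proof of Theorem C

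By (i) and B(1), for $p\mid|G|$ every indecomposable projective $\Lambda_p$-module is a summand of $E_p$. In particular $\mathbb C\otimes E$ contains every irreducible representation.

For $p\nmid|G|$ the same conclusion about summands follows. Indeed $\bar E_p$ is then projective, and the indecomposable projectives correspond bijectively to the simple $\mathbb Q_pG$-modules.

So the images of the maps $E\to\Lambda$ generate $\Lambda$ at every prime, and hence globally. Thus $\Lambda$ is a summand of a power of $E$. By Dirichlet's theorem $\mathbb C\otimes E\cong\mathbb C\otimes\Delta S$, so (ii) shows that Lemma 5 applies to $E$.

If $\tau\ge2$, then (i) is clear, and every irreducible symplectic character has multiplicity at least $4$.

For the bound on $\tau$, write $h^i=\dim H^i$, and let $\operatorname{sh}(V)$ be the dimension of the kernel of $H^2(G,V)\to\bigoplus_{v\in S/G}H^2(G_v,V)$. The sequence $0\to\Delta S\to\mathbb ZS\to\mathbb Z\to0$ and Shapiro's lemma give, for any $S$,
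$$\begin{aligned}\hom(\Delta S,V)-\operatorname{ext}(\Delta S,V)={}&\sum_{v\in S/G}\bigl(h^0(G_v,V)-h^1(G_v,V)\bigr)\\&-h^0(G,V)+h^1(G,V)-\operatorname{sh}(V).\end{aligned}\tag{7}$$

Take a presentation of $G$ with $d$ generators and $e$ relators. The partial free resolutions attached to presentations give
$$h^0(G_v,V)-h^1(G_v,V)\ge(1-d(G_v))\dim V,$$
$$h^0(G,V)-h^1(G,V)+h^2(G,V)\le(1-d+e)\dim V.$$
Formula (6) with $a=d$ gives $\hom(V,\mu)-\operatorname{ext}(V,\mu)\ge-d\dim V$. For large $S$, combining these estimates with (7) yields
$$\delta(V)\ge\Bigl(\sum_{v\in S/G}(1-d(G_v))-e-1\Bigr)\dim V.\qquad∎$$

## 7. Proof of Theorem D

### Step 1. The field

Fix a prime $\ell_1\equiv1\pmod p$. Choose primes $\ell_2$ and $\ell_3$ such that

* $\ell_2\equiv1\pmod{p\ell_1}$, and $\ell_1$ is not a $p$-th power modulo $\ell_2$;
* $\ell_3\equiv1\pmod p$, $\ell_3$ is not a $p$-th power modulo $\ell_1$, and $\ell_2$ is not a $p$-th power modulo $\ell_3$.

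They exist by Chebotarev's theorem. Indeed, for a prime $\ell$ the field $\mathbb Q(\zeta_p,\ell^{1/p})$ is nonabelian over $\mathbb Q$, so it is linearly disjoint from $\mathbb Q(\zeta_{p\ell_1})$ over $\mathbb Q(\zeta_p)$.

Let $d$ be a large multiple of $2(p-1)$. Let $\ell_4,\dots,\ell_d$ be the smallest other primes congruent to $\ell_3$ modulo $p\ell_1$. The prime number theorem in progressions gives $\log(\ell_1\cdots\ell_d)=O(d\log d)$.

Let $K$ be the compositum of the degree $p$ subfields of the $\mathbb Q(\zeta_{\ell_i})$. It is totally real, so $\mu=\{\pm1\}$. Its group $G$ is an $\mathbb F_p$-space with basis $g_1,\dots,g_d$, where $g_i$ generates inertia at $\ell_i$.

The decomposition group $G_i$ at $\ell_i$ is spanned by $g_i$ and a Frobenius element $\varphi_i=\sum_{j\ne i}l_{ij}g_j$. Here $l_{ij}=0$ exactly when $\ell_i$ is a $p$-th power modulo $\ell_j$. By construction $l_{21}=0$, while $l_{12}$, $l_{23}$ and the $l_{j1}$ for $j\ge3$ are nonzero.

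The elements $g_i\wedge\varphi_i\in\bigwedge^2G$ are linearly independent. A relation with coefficients $b_i$ means $b_il_{ij}=b_jl_{ji}$ for all $i\ne j$. The pair $(1,2)$ gives $b_1=0$. The pairs $(1,j)$ then give $b_j=0$ for $j\ge3$, and $(2,3)$ gives $b_2=0$.

In particular the $G_i$ are distinct groups of rank two, and each $\ell_i$ has residue degree $p$.

For odd $p$, the group $H^2(G,\mathbb F_p)$ is the direct sum of the Bockstein image of $H^1$ and $\bigwedge^2H^1$, compatibly with restriction. The $G_i$ generate $G$, so
$$\dim\ker\Bigl(H^2(G,\mathbb F_p)\to\bigoplus_iH^2(G_i,\mathbb F_p)\Bigr)=n,\qquad n:=\binom d2-d.\tag{8}$$

### Step 2. The $p$-part of the class group

Let $S_0$ consist of the primes above $\infty,\ell_1,\dots,\ell_d$, and put $\mathcal C=\mathrm{Cl}_{S_0}$. Every class in $\mathcal C$ contains infinitely many primes that are completely split over $\mathbb Q$.

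Let $n_0$ be the minimal number of generators of $\mathcal C_p$ over the local ring $\Lambda_p$. Take any $n_0$ completely split primes $\mathfrak Q_j$, above distinct rational primes $q_j$, whose classes generate $\mathcal C_p$. Let $S$ be the union of $S_0$ and their orbits.

For $x\in E$, the divisor of $x$ outside $S_0$ is a relation $\sum\lambda_j\mathfrak Q_j$ among minimal generators. So each $\lambda_j$ has augmentation divisible by $p$, and the valuation of $N_{K/\mathbb Q}(x)$ at $q_j$ is divisible by $p$. The same holds at each $\ell_i$, since the residue degree there is $p$. Thus the norm of $x$ is a $p$-th power in $E^G$, and
$$\hat H^0(G,E_p)/p=E_p^G/pE_p^G.\tag{9}$$
In particular $E_p$ has no free summand, so $\delta(\mathbb F_p)=0$ by B(1).

On the other hand $\mathrm{Cl}_S$ has order prime to $p$, so $\nabla_p=(\Delta S)_p$. Also $r=0$ and $p\nmid m$. Formulas (7) and (8) give
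$$\delta(\mathbb F_p)=(1+n_0-d)-1+d-n=n_0-n .$$
Hence $n_0=n$.

### Step 3. The large sets

Let $q\ne p$ be prime, and decompose $\mathrm{Cl}(K)_q$ by the primitive idempotents of $\mathbb QG$. Each component is fixed by a subgroup $H$ of index at most $p$. It therefore embeds in $\mathrm{Cl}(K)_q^H\cong\mathrm{Cl}(K^H)_q$.

The field $K^H$ has degree at most $p$ and discriminant $D\le(\ell_1\cdots\ell_d)^{p-1}$. By Minkowski's bound its class number is at most the number of ideals of norm at most $\sqrt D$, which is at most $D^{p/2}$. The logarithm of this is $O(d\log d)$.

So $\mathcal C_q$ needs $O(d\log d)$ generators over $\Lambda_q$, uniformly in $q$. Fix $d$ so large that this bound is at most $n$. Then $\mathcal C$ has $n$ generators $x_1,\dots,x_n$ over $\Lambda$.

For $1\le u\le(p-1)/2$, choose an integer $\tilde u\equiv u\pmod p$ prime to $|\mathcal C|$. Choose completely split primes $\mathfrak Q_{1,u}$ in the classes $\tilde ux_1$, and $\mathfrak Q_j$ in the classes $x_j$ for $j\ge2$, all above distinct rational primes. Let $S_u$ be the union of $S_0$ and the orbits of $\mathfrak Q_{1,u},\mathfrak Q_2,\dots,\mathfrak Q_n$.

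The sets $S_u$ are large and isomorphic as $G$-sets, and (9) holds for each. They have the same $\mu$ and $\Omega_m$. They all have $\varepsilon=0$, because $|G|$ is odd and $m=2$.

### Step 4. A determinant constraint

Let $E$ be the group of $S_u$-units.

**Claim.** *Every automorphism of $E_p$ has determinant $\equiv1\pmod p$ on $E_p^G$.*

Put $Y=\bigoplus_i\mathbb Z_p[G/G_i]$ and $X=\ker(Y\to\mathbb Z_p)$. Then $(\Delta S_u)_p\cong X\oplus\Lambda_p^{n+1}$.

An endomorphism $\phi$ of $X$ extends to $Y$, because $H^1(G,Y)=0$. The extension acts on $Y/X=\mathbb Z_p$ as a scalar $c$.

The image under $\phi$ of the $i$-th generator of $Y$ is fixed by $G_i$. For $j\ne i$, every $G_i$-orbit on $G/G_j$ has size divisible by $p$. So the $j$-th component of that image has augmentation divisible by $p$. It follows that $\phi$ acts as the scalar $c$ on $Y/\mathfrak mY=\mathbb F_p^d$, where $\mathfrak m$ is the maximal ideal of $\Lambda_p$.

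Hence a power of $\phi-c$ maps $X$ into $X\cap|G|Y=|G|X$. Every element of the stable endomorphism ring $[X,X]$ is therefore a scalar plus a nilpotent.

Since $p\nmid m$, the middle terms of Tate's sequence become projective at $p$. Taking syzygies is a self-equivalence of the stable category of $\Lambda_p$-lattices, so $[E_p,E_p]\cong[X,X]$ as $\mathbb Z_p$-algebras.

By (9), the action of $\operatorname{End}(E_p)$ on $E_p^G/pE_p^G$ factors through this ring. An automorphism thus has a single eigenvalue there, lying in $\mathbb F_p^\times$. The space has dimension $d+n=\binom d2$, which is divisible by $p-1$. This proves the claim.

### Step 5. Non-isomorphism

Let $u\ne v$. Let $E$, $E'$ and $E''$ be the unit groups for $S_u$, $S_v$ and $S_u\cup S_v$. Choose a positive integer $c$ with $c\tilde u\equiv\tilde v\pmod{p|\mathcal C|}$.

There is $\gamma\in E''$ whose divisor outside $S_0$ is $\mathfrak Q_{1,v}-c\,\mathfrak Q_{1,u}$. The valuations at the conjugates of $\mathfrak Q_{1,v}$ show that $E''=E\oplus\Lambda\gamma$. Since $S_v$ is large, the valuations at the conjugates of $\mathfrak Q_{1,u}$ give $E''/E'\cong\Lambda$, with $\gamma\mapsto-c$. So the projection $\theta:E'\to E''/\Lambda\gamma=E$ fits into an exact sequence
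$$0\to E'\xrightarrow{\theta}E\to\Lambda/c\Lambda\to0 .$$
As $p\nmid c$, the sequence stays exact on taking $G$-invariants. Thus $\theta(E'^G)$ has index $c$ in $E^G$, and it contains $\pm1$.

Suppose $\psi:E\to E'$ is an isomorphism. Then $\theta\psi$ induces an automorphism of $E_p$, and its determinant on $E^G/\{\pm1\}$ is $\pm c$. The claim gives $c\equiv\pm1\pmod p$, so $u\equiv\pm v\pmod p$. This is impossible for distinct $u,v$ between $1$ and $(p-1)/2$. ∎

## References

* [AB] M. Auslander, M. Bridger, *Stable module theory*, Mem. Amer. Math. Soc. 94 (1969).
* [BLM] D. Burns, D. Lim, C. Maire, *On the existence of Minkowski units*, arXiv:2401.00181.
* [C] T. Chinburg, *On the Galois structure of algebraic integers and S-units*, Invent. Math. 74 (1983), 321–349.
* [CR] C. W. Curtis, I. Reiner, *Methods of Representation Theory*, I, II, Wiley, 1981, 1987.
* [F] A. Fröhlich, *Central extensions, Galois groups, and ideal class groups of number fields*, Contemp. Math. 24, 1983.
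* [GW1] K. W. Gruenberg, A. Weiss, *Galois invariants for units*, Proc. London Math. Soc. 70 (1995), 264–284.
* [GW2] K. W. Gruenberg, A. Weiss, *Galois invariants for S-units*, Amer. J. Math. 119 (1997), 953–983.
* [HMR] F. Hajir, C. Maire, R. Ramakrishna, *Deficiency of p-class tower groups and Minkowski units*, arXiv:2103.09508.
* [KL] A. Kumon, D. Lim, *On Krull–Schmidt decompositions of unit groups of number fields*, arXiv:2403.09420.
* [KO] T. Kataoka, M. Ozaki, *Construction of a p-extension of number fields whose unit group has prescribed Galois module structure*, arXiv:2603.17395.
* [L] T. Y. Lam, *A First Course in Noncommutative Rings*, Springer, 1991.
* [M] W. Metzler, *Über den Homotopietyp zweidimensionaler CW-Komplexe und Elementartransformationen bei Darstellungen von Gruppen durch Erzeugende und definierende Relationen*, J. Reine Angew. Math. 285 (1976), 7–23.
* [R] D. Riveros Pacheco, *On the Galois structure of the S-units for cyclotomic extensions over Q*, Ph.D. thesis, University of Alberta, 2015.
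* [RiW] J. Ritter, A. Weiss, *A Tate sequence for global units*, Compositio Math. 102 (1996), 147–178.
* [RW] D. Riveros, A. Weiss, *Galois structure of S-units*, arXiv:1507.04250.
* [Se] J.-P. Serre, *Local Fields*, Springer, 1979.
* [T] J. Tate, *Les conjectures de Stark sur les fonctions L d'Artin en s = 0*, Birkhäuser, 1984.
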